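\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\Tt}{\widetilde{\mathcal T}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}

\begin{document}

\title{Thurston's equation in an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a solution of Thurston's equation in any ring, commutative or not, gives a rank three representation of the fundamental group that detects every edge loop. Rank two does not suffice. Conversely, we determine which representations over a field come from one-vertex triangulations. It follows that a closed oriented 3-manifold has a one-vertex triangulation on which the equation is solvable if and only if it is not $S^3$, $\RR P^3$ or $L(3,1)$. This answers a question and settles a conjecture of Luo.
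\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
Thurston's gluing equation \cite{Th} has integer coefficients, so its solutions can be sought in any ring. Extending a theorem of Segerman and Tillmann \cite{ST} for the complex numbers, Luo \cite{Luo} proved that a solution in a commutative ring $R$ on a closed triangulated 3-manifold $M$ gives a homomorphism $\pi_1(M)\to PGL(2,R)$ which is non-trivial on each edge loop. (He writes $PSL(2,R)$, but the matrices he constructs lie in $PGL(2,R)$; compare \cite{FGT}.) He also formulated the equation in non-commutative rings, and left open whether his theorem holds there. We show that it does, once the target group is changed. Throughout, rings are associative with $1\neq 0$, and manifolds are connected and oriented.

\begin{thm}\label{main}
Let $\T$ be a triangulation of a closed 3-manifold $M$, and let $R$ be any ring. A solution of Thurston's equation on $\T$ in $R$ determines a homomorphism $\pi_1(M)\to GL(3,R)$ that sends every edge loop to a non-central element. In particular, no edge of $\T$ is a null-homotopic loop.
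\end{thm}

The proof replaces the projective line by a non-commutative version of the adjoint representation. It also applies to ideal triangulations (Theorem \ref{general}). A different non-commutative ring, attached by Kashaev to triangulations with a distinguished knotted edge, is compared with the gluing equation in \cite{Mo}.

Our second result is a converse, valid over every field.

\begin{thm}\label{converse}
Let $M$ be a closed 3-manifold, $K$ a field and $\rho:\pi_1(M)\to PGL(2,K)$ a homomorphism. Then $\rho$ is the holonomy of a solution of Thurston's equation on some one-vertex triangulation of $M$ if and only if it has an orbit with at least four points in $P^1(K)$. If $p$ lies in such an orbit, then any finite set of elements of $\pi_1(M)$ that move $p$ can be represented by edges of the triangulation.
\end{thm}

The passage from a representation to a solution on a suitable triangulation is known \cite{Ya,LTY}. The issue is to find the triangulation. After constructions in \cite{HRST}, Kalelkar, Schleimer and Segerman \cite{KSS} found one whenever the orbit is infinite. More generally, they constructed $L$-essential ideal triangulations for all labellings $L$ with infinitely many values, and observed that at least four values are necessary. Theorem \ref{label} shows, by a different method, that four values are sufficient.

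Luo conjectured that every closed 3-manifold other than $S^3$ has a one-vertex triangulation on which the equation is solvable in some commutative ring \cite[Conjecture 2]{Luo}. (His Conjecture 1 was disproved in \cite{FGT}.) Combining the theorems above with the results of Zentner \cite{Ze} and Ghosh, Sivek and Zentner \cite{GSZ} on $SL(2,\CC)$ representations, we find that the conjecture has exactly two exceptions.

\begin{thm}\label{conj}
For a closed 3-manifold $M$ the following are equivalent.
\begin{enumerate}
\item Thurston's equation is solvable in some ring on some one-vertex triangulation of $M$.
\item It is solvable in $\CC$, and in a finite field, on some one-vertex triangulation of $M$.
\item $M$ is not homeomorphic to $S^3$, $\RR P^3$ or $L(3,1)$.
\end{enumerate}
The manifolds $\RR P^3$ and $L(3,1)$ have two-vertex triangulations which contain an edge loop and admit a solution in $\CC$.
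\end{thm}

Thus every closed 3-manifold other than $S^3$ has a triangulation with an edge loop to which Theorem \ref{main} applies.

The last result shows that the rank in Theorem \ref{main} is optimal, that the theorem does not reduce to the commutative case, and that its converse fails for a fixed triangulation. We write $PGL(2,R)$ for the quotient of $GL(2,R)$ by its center.

\begin{thm}\label{sharp}
Each of the following occurs for some triangulated closed 3-manifold $(M,\T)$.
\begin{enumerate}
\item Thurston's equation is solvable in a finite ring $R$, but some edge loop is killed by every homomorphism from $\pi_1(M)$ to $GL(2,R)$ or $PGL(2,R)$.
\item The equation is solvable in the matrix ring $M_3(\RR)$, but in no commutative ring.
\item No edge is a null-homotopic loop, but the equation is solvable in no ring.
\end{enumerate}
\end{thm}

We do not know whether $2\times2$ matrices suffice in (2).

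\subsection{Organization of the paper}
Notation is fixed in \S2. In \S3 we attach a free module of rank three to a tetrahedron, and in \S4 we glue these modules to prove Theorem \ref{main}. Theorems \ref{converse} and \ref{conj} are proved in \S5. The examples in \S6 prove Theorem \ref{sharp}.

\section{Preliminaries on triangulations and Thurston's equation}

\subsection{Triangulations}
Triangulations need not be simplicial. A \emph{closed pseudo 3-manifold} $(M,\T)$ is a connected space obtained from finitely many oriented tetrahedra by pairing all their faces with orientation reversing affine maps. Deleting open regular neighborhoods of the vertices leaves a compact 3-manifold $M^*$, of which $\T$ is an \emph{ideal triangulation}. Put $\Gamma=\pi_1(M^*)$, and let $\Tt$ be the lift of $\T$ to the universal cover $\widetilde M^*$. The vertices of $\Tt$ are the components of $\partial\widetilde M^*$. An edge of $\T$ is \emph{essential} if its lifts join distinct vertices. If $M$ is a manifold, then $\Gamma=\pi_1(M)$, and the inessential edges are the null-homotopic loops.

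A \emph{quad} is a pair of opposite edges of a tetrahedron, taken before the gluing. If the vertices are $a,b,c,d$, we write $q_{ab}=q_{cd}$ for the quad containing $ab$. The orientation gives a cyclic order $q\to q'\to q''\to q$ on the three quads. Call the ordering $(a,b,c,d)$ \emph{positive} if $q_{ab}\to q_{ac}\to q_{ad}$. The positive orderings form one class under even permutations. Since the gluings reverse orientation, the tetrahedra around an edge $ab$ can be listed, possibly with repetitions, by positive orderings
\begin{equation}\label{around}
\sigma_i=(a,b,c_{i-1},c_i),\qquad i=1,\dots,n,
\end{equation}
where the face $abc_n$ is glued to $abc_0$.

\subsection{Thurston's equation}
The following is \cite[Definition 2.1]{Luo}.

\begin{defn}\label{equation}
A \emph{solution of Thurston's equation} in a ring $R$ assigns an element $x(q)\in R$ to each quad so that
\begin{enumerate}
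\item $1-x(q)$ is a unit with inverse $x(q')$ whenever $q\to q'$;
\item for each edge, if $x_i$ is the value on the quad $q_{ab}$ of $\sigma_i$ in \eqref{around}, then
\[x_1x_2\cdots x_n=1\qquad\text{and}\qquad x_n\cdots x_2x_1=1.\]
\end{enumerate}
\end{defn}

By (1), all $x(q)$ are units, and the three values in one tetrahedron lie in a commutative subring. Solutions pass to quotient rings. Hence solvability in a commutative ring implies solvability in a field. This field can be taken finite, since a field that is finitely generated as a ring is finite.

For distinct points $a,b,c,d$ of $P^1(K)$, where $K$ is a field, let $[a,b;c,d]$ be the image of $d$ under the M\"obius map taking $a,b,c$ to $\infty,0,1$. We use the following known description of solutions in a field; see \cite{ST} and \cite[\S\S3--4]{Luo}.

\begin{prop}\label{field}
Let $\rho:\Gamma\to PGL(2,K)$ be a homomorphism. Let $\phi$ be a $\rho$-equivariant map from the vertices of $\Tt$ to $P^1(K)$ that takes different values at the two ends of every edge. Then
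\[x(q_{ab})=[\phi(a),\phi(b);\phi(c),\phi(d)],\qquad (a,b,c,d)\text{ positive},\]
is a solution of Thurston's equation. Every solution in $K$ arises from such a pair $(\rho,\phi)$, which is unique up to the action of $PGL(2,K)$.
\end{prop}

We call $\rho$ the \emph{holonomy} of the solution. The edge equation holds for a local reason: after moving $\phi(a),\phi(b)$ to $\infty,0$, we have $x_i=\phi(c_i)/\phi(c_{i-1})$, and the product telescopes.

\section{The module of a tetrahedron}

Let $R$ be a ring, and let $\sigma$ be an oriented tetrahedron whose quads carry values satisfying Definition \ref{equation}(1). Define a right $R$-module $V_\sigma$ by generators and relations. There is a generator $w_{ab}$ for each ordered pair of distinct vertices. The relations are $w_{ba}=-w_{ab}$ and
\begin{equation}\label{relation}
w_{ad}-w_{ab}=(w_{ac}-w_{ab})\,x(q_{ab})\qquad\text{for all positive }(a,b,c,d).
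\end{equation}

\begin{lem}\label{basis}
For every face $abc$ of $\sigma$, the elements $w_{ab},w_{bc},w_{ca}$ form a basis of $V_\sigma$.
\end{lem}

\begin{proof}
We may assume that $(a,b,c,d)$ is positive. Put $z=x(q_{ab})$. The relations for $(a,b,c,d)$, $(b,c,a,d)$ and $(c,a,b,d)$ express $w_{ad},w_{bd},w_{cd}$ in terms of the three given elements. So these generate $V_\sigma$.

For independence we map $V_\sigma$ to the polynomial ring $R[t]$, with $t$ central, by
\begin{align*}
w_{ab}&\mapsto -t,& w_{ac}&\mapsto 1-t,& w_{ad}&\mapsto z-t,\\
w_{bc}&\mapsto t(1-t),& w_{bd}&\mapsto \frac{t(z-t)}{z},& w_{cd}&\mapsto\frac{(t-1)(t-z)}{1-z},
\end{align*}
and by $w_{ba}=-w_{ab}$ for the reversed pairs. All the coefficients commute. We must check \eqref{relation}.

The relation for $(a,b,c,d)$ can be rewritten as $w_{ad}-w_{ac}=(w_{ab}-w_{ac})(1-z)$, which is the relation for $(a,c,d,b)$. In the same way, any three relations with the same first vertex are equivalent. It therefore suffices to check the four orderings below, each of which has parameter $z$. The last two columns give the images of the differences on the right and on the left of \eqref{relation}.
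\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{ordering}&\text{right}&\text{left}\\ \hline
(a,b,c,d)&1&z\\
(b,a,d,c)&-t^2z^{-1}&-t^2\\
(c,d,a,b)&-(t-1)^2(1-z)^{-1}&-(t-1)^2(1-z)^{-1}z\\
(d,c,b,a)&(t-z)^2(1-z)^{-1}z^{-1}&(t-z)^2(1-z)^{-1}
\end{array}
\]
So the map is well defined. It sends $w_{ab},w_{bc},w_{ca}$ to $-t$, $t-t^2$, $t-1$, which are independent over $R$.
\end{proof}

For a vertex $a$ of $\sigma$, define the submodule
\[E_a=(w_{ac}-w_{ab})R\subset V_\sigma .\]
By \eqref{relation}, it does not depend on the choice of the face $abc$ containing $a$. By Lemma \ref{basis}, the elements
\begin{equation}\label{frame}
w_{ac}-w_{ab},\qquad w_{ab},\qquad w_{bc}-w_{ba}
\end{equation}
also form a basis. Thus $E_a\cong R$ and
\begin{equation}\label{split}
V_\sigma=E_a\oplus w_{ab}R\oplus E_b .
\end{equation}

\begin{rmk}
If $R$ is a field and the vertices lie in $P^1(R)$, one may think of $w_{ab}$ as the vector field $\frac{(t-a)(t-b)}{a-b}\,\partial_t$. Then $V_\sigma$ is the adjoint representation of $PGL(2,R)$.
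\end{rmk}

\section{A proof of Theorem \ref{main}}

We prove a more precise statement for pseudo 3-manifolds.

\begin{thm}\label{general}
A solution of Thurston's equation on a closed pseudo 3-manifold $(M,\T)$ in a ring $R$ determines a right module $V\cong R^3$, a homomorphism $\rho:\Gamma\to\operatorname{Aut}(V)$, and a non-zero submodule $E_a\subset V$ for each vertex $a$ of $\Tt$. They satisfy $E_{\gamma a}=\rho(\gamma)E_a$ for all $\gamma\in\Gamma$, and $E_a\cap E_b=0$ whenever $a$ and $b$ are the ends of an edge. In particular, every edge of $\T$ is essential.
\end{thm}

\subsection{Gluing the modules}
Lift the solution to $\Tt$. Suppose that a face of $\sigma$ is glued to a face of $\sigma'$. By Lemma \ref{basis}, there is a unique isomorphism $V_\sigma\to V_{\sigma'}$ that matches the generators belonging to the oriented edges of these faces. Composing these maps, we attach an isomorphism to each edge path in the dual graph of $\Tt$.

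\begin{lem}\label{flat}
The isomorphism attached to a closed path is the identity.
\end{lem}

\begin{proof}
The manifold $\widetilde M^*$ deformation retracts onto the 2-complex dual to $\Tt$, which is therefore simply connected. The 2-cells of this complex correspond to edges of $\Tt$. So it suffices to treat the path \eqref{around} around an edge $ab$.

Identify $V_{\sigma_1},\dots,V_{\sigma_n}$ across the faces $abc_1,\dots,abc_{n-1}$. The generators $w_{ab}$ all become equal. Put
\[u_i=w_{ac_i}-w_{ab},\qquad v_i=w_{bc_i}-w_{ba}.\]
The relations \eqref{relation} for the orderings $(a,b,c_{i-1},c_i)$ and $(b,a,c_i,c_{i-1})$ of $\sigma_i$ read
\[u_i=u_{i-1}x_i,\qquad v_{i-1}=v_ix_i .\]
The two edge equations now give
\[u_n=u_0\,x_1\cdots x_n=u_0,\qquad v_0=v_n\,x_n\cdots x_1=v_n .\]
The remaining gluing takes the basis $(u_n,w_{ab},v_n)$ of \eqref{frame} to $(u_0,w_{ab},v_0)$. Hence it is the identity.
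\end{proof}

\subsection{Proofs of Theorems \ref{general} and \ref{main}}
By Lemma \ref{flat}, all the modules $V_\sigma$ are identified with one module $V\cong R^3$. A deck transformation $\gamma$ preserves the lifted solution, so it induces isomorphisms $V_\sigma\to V_{\gamma\sigma}$. These commute with the gluings across faces. They therefore define one automorphism $\rho(\gamma)$ of $V$, and $\rho$ is a homomorphism.

Two tetrahedra glued along a face $abc$ define the same submodule $E_a=(w_{ac}-w_{ab})R$. Each component of $\partial\widetilde M^*$ is connected, so $E_a\subset V$ depends only on the vertex $a$ of $\Tt$. Equivariance follows from the definition of $\rho$. For an edge $ab$, \eqref{split} gives $E_a\cap E_b=0$. Since $E_a\ne0$, the vertices $a$ and $b$ are distinct. This proves Theorem \ref{general}.

Now let $M$ be a manifold. An edge loop representing $\gamma$ lifts to an edge from a vertex $a$ to $\gamma a$, so $\rho(\gamma)E_a\neq E_a$. The central elements of $GL(3,R)$ are scalar matrices with entries in the center of $R$, and these preserve every submodule. Hence $\rho(\gamma)$ is not central. This proves Theorem \ref{main}. \qed

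\section{A construction of triangulations}

Let $N$ be a compact 3-manifold with non-empty boundary and universal cover $\widetilde N$. Following \cite{KSS}, a \emph{labelling} is an equivariant map $L$ from the set of components of $\partial\widetilde N$ to a set on which $\pi_1(N)$ acts. A properly embedded arc is \emph{$L$-essential} if its lifts join components with different labels.

\begin{thm}\label{label}
The manifold $N$ has an ideal triangulation whose edges are all $L$-essential if and only if $L$ takes at least four values. In that case, the triangulation can be chosen so that finitely many given $L$-essential arcs are properly homotopic to edges.
\end{thm}

We will obtain $N$ by gluing the faces of one polyhedron, and then subdivide the polyhedron without adding vertices.

\subsection{Labelled polygons and spheres}
A labelling of the vertices of a cell complex is \emph{proper} if the two ends of each edge have different labels.

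\begin{lem}\label{polygon}
A properly labelled polygon with at least three different labels can be triangulated by diagonals so that the labelling stays proper.
\end{lem}

\begin{proof}
If some label occurs only once, draw all diagonals from that vertex. Otherwise, choose a vertex whose two neighbors have different labels. One exists, since otherwise the labels would alternate between two values. Cut this vertex off by a diagonal. The remaining polygon still carries every label, and we conclude by induction.
\end{proof}

The four-color case of the next lemma is due to Carpentier \cite{Ca}. We give a proof that allows any number of labels and non-simplicial triangulations.

\begin{lem}\label{sphere}
A properly labelled triangulation $\Sigma$ of the 2-sphere with at least four different labels bounds a properly labelled triangulated 3-ball with no interior vertices.
\end{lem}

\begin{proof}
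We use induction on the number of vertices. Every triangle carries three labels, and not all triangles carry the same three. So there are adjacent triangles $abc$ and $abd$ such that $a,b,c,d$ have four different labels. Their union is an embedded quadrilateral. Replacing the diagonal $ab$ by $cd$ gives a properly labelled sphere $\Sigma_1$. The lemma holds for $\Sigma$ if it holds for $\Sigma_1$: glue a tetrahedron to the ball along the quadrilateral.

If $\Sigma$ has only four vertices, the complement of the quadrilateral is also a quadrilateral with one diagonal. Then $\Sigma$ or $\Sigma_1$ is the boundary of a tetrahedron.

Suppose there is a fifth vertex. Then one of $a,b,c,d$ can be omitted so that at least four labels remain. Passing to $\Sigma_1$ if necessary and renaming, we may assume that it is $a$. The open star of $a$ is the interior of a polygon $Q$ whose boundary maps onto the link of $a$. This polygon is properly labelled and carries the labels of $b,c,d$. Triangulate $Q$ by Lemma \ref{polygon} and substitute it for the star of $a$. The new sphere has fewer vertices, so it bounds a ball $B$ as in the statement.

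Glue the cone $a*Q$ to $B$ along $Q$. The interior of $Q$ is embedded in $\partial B$. So the result is homeomorphic to
\[B\cup\{(y,t)\in\partial B\times[0,\infty): t\le f(y)\},\]
where $f\geq0$ is continuous and positive exactly on the interior of $Q$. This is a ball. Its boundary is $\Sigma$, it has no interior vertices, and its labelling is proper.
\end{proof}

\subsection{A proof of Theorem \ref{label}}
The condition is necessary, because the vertices of a lifted tetrahedron have four different labels. Assume now that $L$ takes at least four values.

\smallskip
\emph{Step 1: the edges.}
Make the given arcs disjoint. Choose a Heegaard splitting $N=C\cup_S H$, where $H$ is a handlebody of genus $g\ge1$ and $C$ is a collar of $\partial N$ with 1-handles attached, the given arcs being among the cores. The map $\pi_1(S)\to\pi_1(N)$ is onto, so the preimages $\widetilde S$ and $\widetilde C$ in $\widetilde N$ are connected.

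Call a 1-handle \emph{good} if its core is $L$-essential, and \emph{bad} otherwise. Since $\widetilde C$ is connected and $L$ is not constant, there is a good handle. If there is also a bad one, then, as $C$ is connected, some component of the collar carries a foot of a good handle and a foot of a bad handle. Slide this foot of the bad handle over the good one. In $\widetilde N$, the label at that end changes and the label at the other end does not. So the bad handle becomes good, and the other cores are unchanged. Repeating this, we make all the handles good.

\smallskip
\emph{Step 2: the diagram.}
Let $\alpha\subset S$ be the union of the belt circles of the 1-handles. Let $\beta=\beta_1\cup\dots\cup\beta_g\subset S$ bound disjoint disks that cut $H$ into a ball. Each $\beta_j$ lifts to closed curves in $\widetilde S$. The components of $\widetilde S-\widetilde\alpha$ correspond to those of $\partial\widetilde N$, and so are labelled. By Step 1, the two sides of each curve of $\widetilde\alpha$ have different labels. We isotope $\beta$, keeping $\alpha$ fixed, so that it is transverse to $\alpha$ and
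\begin{enumerate}
\item[(a)] each lift of each $\beta_j$ passes through at least four different labels;
\item[(b)] each component of $\alpha$ meets $\beta$;
\item[(c)] each component of $S-(\alpha\cup\beta)$ is a disk.
\end{enumerate}

Mark four points on each $\beta_j$, and one more point on $\beta_1$ for each component of $\alpha$. Since $\widetilde S$ is connected, we can move the marked points in $S$, keeping them distinct, so that the four points on a chosen lift of $\beta_j$ arrive in regions with four different labels. At the same time we move the extra points onto the components of $\alpha$. Extend this motion to an isotopy of $S$ and apply it to $\beta$. After a small perturbation, $\beta$ is transverse to $\alpha$ and satisfies (a) and (b).

Every boundary circle of a complementary region now contains arcs of both $\alpha$ and $\beta$. If a region is not a disk, it contains a non-separating arc from $\beta$ to $\alpha$. Push a finger of $\beta$ along this arc and just across $\alpha$. This cuts the region along the arc and creates a bigon, with no other change in the topology of the regions. It preserves (a) and (b), and lowers the sum of the first Betti numbers of the regions. Finitely many such moves give (c).

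\smallskip
\emph{Step 3: the polyhedron.}
Cut $H$ along the disks to get a ball $B$. On $\partial B$, regard the $2g$ copies of the disks as vertices and the arcs of $\alpha$ as edges of a graph. By (c), this graph defines a cell decomposition of $\partial B$. Give $\partial B$ the dual decomposition. It has two polygons for each $\beta_j$, whose corners correspond to the arcs of $\beta_j-\alpha$. Its edges correspond to the arcs of $\alpha-\beta$, and its vertices to the regions in (c).

Glue the polygons in pairs. In the quotient, the complement of a neighborhood of the 1-skeleton is $H$, and the edges are dual to 2-handles attached to $H$ along $\alpha$. So the quotient, with neighborhoods of the vertices removed, is $N$. Its edges are the cores of the 1-handles of $C$.

Lifting $B$ to $\widetilde N$ labels its vertices. This labelling is proper by Step 1, and every polygon carries at least four labels by (a). Triangulate one polygon of each pair by Lemma \ref{polygon}, and transport the triangulation to its partner. The labels of the two polygons differ by the action of an element of $\pi_1(N)$, so both triangulations are proper. Finally, triangulate $B$ by Lemma \ref{sphere}. Gluing the faces gives an ideal triangulation of $N$. All its edges are $L$-essential, and they include the cores of the 1-handles. \qed

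\subsection{Proofs of Theorems \ref{converse} and \ref{conj}}

\begin{proof}[Proof of Theorem \ref{converse}]
If $\T$ has one vertex, then the image of the map $\phi$ in Proposition \ref{field} is one orbit. It contains the four points assigned to a tetrahedron.

Conversely, let the orbit of $p$ have at least four points, and let $N$ be $M$ minus an open ball. The group $\pi_1(M)$ permutes the components of $\partial\widetilde N$ freely and transitively. Fix a component $a$ and put $L(\gamma a)=\rho(\gamma)p$. An arc representing $\gamma$ is $L$-essential exactly when $\rho(\gamma)p\neq p$. Theorem \ref{label} gives an ideal triangulation of $N$, that is, a one-vertex triangulation of $M$, with the required edges. Apply Proposition \ref{field} with $\phi=L$.
\end{proof}

For Theorem \ref{conj} we use the following results. A closed 3-manifold $M$ has an irreducible representation $\pi_1(M)\to SL(2,\CC)$ in each of these cases:
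\begin{itemize}
\item $H_1(M;\ZZ)=0$ and $M\not\cong S^3$ \cite[Theorem 9.4]{Ze};
\item $H_1(M;\ZZ)\cong\ZZ/2$ and $M\not\cong\RR P^3$ \cite[Theorem 1.2]{GSZ};
\item $H_1(M;\ZZ)\cong(\ZZ/3)^r$ with $r\ge1$, and $M\not\cong\pm L(3,1)$ \cite[Theorem 1.3]{GSZ}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{conj}]
Clearly (2) implies (1). Assume (1). By Theorem \ref{general}, a tetrahedron of $\Tt$ has four distinct vertices. They lie in one orbit, so $|\pi_1(M)|\geq4$. This gives (3).

Assume (3). We claim that some homomorphism $\pi_1(M)\to PGL(2,\CC)$ has at least four elements in its image. If $H_1(M;\ZZ)$ maps onto $(\ZZ/2)^2$ or onto a cyclic group of order at least four, this holds because these groups embed in $PGL(2,\CC)$. Otherwise $H_1(M;\ZZ)$ is $0$, $\ZZ/2$ or $(\ZZ/3)^r$, and there is an irreducible representation into $SL(2,\CC)$. Its image is not abelian, so its image in $PGL(2,\CC)$ is not cyclic. This proves the claim.

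A countable subgroup of $PGL(2,\CC)$ has a free orbit in $P^1(\CC)$. So Theorem \ref{converse} gives a solution in $\CC$ on a one-vertex triangulation. By \S2.2, there is then a solution in a finite field. This gives (2).

Finally, let $M$ be $\RR P^3$ or $L(3,1)$, and let $\pi_1(M)$ act faithfully on $\CC$ by rotations. Remove two balls from $M$, and label the lifts of the two spheres equivariantly by the orbits of $1$ and $2$. There are at least four labels. Theorem \ref{label} and Proposition \ref{field} give a two-vertex triangulation with a solution in $\CC$. Since there are only two vertices, each triangle contains an edge loop.
\end{proof}

\section{Examples}

Let $F_q$ denote the field with $q$ elements.

\subsection{Even triangulations}
Thurston's equation is solvable in $F_3$ exactly when all edges have even degree \cite{Luo}. The group $PGL(2,F_3)$ is the full symmetric group of the four points of $P^1(F_3)$. So Theorem \ref{converse} gives the following.

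\begin{prop}
A closed 3-manifold has a one-vertex triangulation with all edges of even degree if and only if its fundamental group has a subgroup of index four.
\end{prop}

Rubinstein and Tillmann \cite{RT} showed that such a triangulation forces an epimorphism onto $\ZZ/4$, $(\ZZ/2)^2$, $A_4$ or $S_4$, and they proved the converse for the first two groups. The proposition gives the converse for all four.

\subsection{Rank two does not suffice}
We prove Theorem \ref{sharp}(1). Let $R=F_9\oplus F_9\epsilon$, where $\epsilon^2=0$ and $\epsilon y=y^3\epsilon$ for $y\in F_9$. Its center is $F_3$, so $PGL(2,R)=GL(2,R)/\{\pm1\}$. Let $M$ be the Seifert fibered space over $S^2(2,3,8)$ with fundamental group
\[\Gamma=\langle a,b,c\mid a^2=b^3=c^8=abc\rangle .\]
The element $abc$ is central, and the abelianization of $\Gamma$ is $\ZZ/2$.

First, every homomorphism $\Gamma\to PGL(2,R)$ has solvable image. To see this, compose it with the maps
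\[PGL(2,R)\to GL(2,F_9)/\{\pm1\}\to PGL(2,F_9),\]
which have abelian kernels. The determinant is defined on the middle group. On $\Gamma$ it takes only the values $\pm1$, which are squares in $F_9$. So the image $G$ of $\Gamma$ in $PGL(2,F_9)$ lies in $PSL(2,F_9)\cong A_6$. This group has no element of order $8$. Hence $a^2=b^3=c^4=abc=1$ in $G/Z(G)$, which is therefore a quotient of $S_4$. The assertion follows. Homomorphisms to $GL(2,R)$ then have solvable image too. Both target groups are finite, so one term $\Gamma^{(k)}$ of the derived series is killed by all homomorphisms to either of them.

Second, there is a homomorphism $\rho:\Gamma\to PGL(2,F_9)$ with non-solvable image. Let $\omega$ generate $F_9^*$, put $\delta=\omega/(1+\omega)^2$, and let
\[A(z)=-\delta/z,\qquad B(z)=z+1 .\]
These have orders $2$ and $3$. The product $AB$ is given by a matrix with trace $1$ and determinant $\delta$, whose eigenvalues are $1/(1+\omega)$ and $\omega/(1+\omega)$. So $AB$ acts on the ten points of $P^1(F_9)$ as an 8-cycle. Define $\rho$ by sending $a,b,c$ to $A,B,(AB)^{-1}$.

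An orbit missing the 8-cycle would have at most two points, and so would be fixed pointwise by $B$. But $B$ fixes only $\infty$, which $A$ moves. Thus the action is transitive. It is primitive, since an element of order three that preserves a system of blocks of size $2$ or $5$ has at least four fixed points. A solvable primitive group has prime power degree, so $\rho(\Gamma)$ is not solvable.

Choose $\gamma\in\Gamma^{(k)}$ with $\rho(\gamma)\ne1$, and a point $p$ moved by $\rho(\gamma)$. By Theorem \ref{converse}, $\gamma$ is an edge of a one-vertex triangulation with a solution in $F_9\subset R$. This proves Theorem \ref{sharp}(1).

\subsection{A solution in matrices but in no commutative ring}
We prove Theorem \ref{sharp}(2). Kochen and Specker \cite{KS} found lines $\ell_1,\dots,\ell_n$ through the origin of $\RR^3$ such that no $s\in\{0,1\}^n$ satisfies both of the following:
\begin{enumerate}
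\item[(K1)] $s_i=1$ for at least one line in each mutually orthogonal triple;
\item[(K2)] $s_i=1$ for at most one line in each orthogonal pair.
\end{enumerate}
We encode these conditions in edge loops.

\smallskip
\emph{The manifold.}
Let $Y$ be the product of a closed surface of genus two with a circle. Let $\xi\in\pi_1(Y)$ be the square of the circle factor, and let $\eta\neq1$ be a commutator in the surface group. Over an algebraically closed field, a M\"obius map whose square is not the identity has abelian centralizer. So for any field $K$,
\begin{equation}\label{either}
\text{every homomorphism }\pi_1(Y)\to PGL(2,K)\text{ kills }\xi\text{ or }\eta .
\end{equation}
By projecting to the two factors, choose $\rho^0,\rho^1:\pi_1(Y)\to PGL(2,\RR)$ such that $\rho^0(\xi)=\rho^1(\eta)=1$, while $\rho^0(\eta)$ and $\rho^1(\xi)$ have infinite order.

Let $M=M_0\cup Y_1\cup\dots\cup Y_n$ be the connected sum of $n$ copies of $Y$. Here $M_0$ is a 3-sphere with $n$ holes containing the base point, and the $Y_i$ are disjoint copies of $Y$ minus an open ball. Let $\xi_i,\eta_i\in\pi_1(M)$ be the copies of $\xi,\eta$. Below, $J$ runs over the index sets of orthogonal pairs and triples of lines. Put
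\[\gamma_J=\xi_i\xi_j\xi_k\ \text{ if }J=\{i<j<k\},\qquad \gamma_J=\eta_i\eta_j\ \text{ if }J=\{i<j\}.\]
Choose disjoint solid tori $W_J\subset M$ such that the core of $W_J$ is freely homotopic to $\gamma_J$, and $W_J\cap Y_i=\emptyset$ for $i\notin J$.

\smallskip
\emph{The triangulation.}
Triangulate $M'=M-\bigcup\operatorname{int}W_J$ simplicially, with a meridian of each $W_J$ in the 1-skeleton. Make it so fine that the union of the tetrahedra around an edge never meets two disjoint members of the family consisting of all $Y_i$ and $W_J$.

Extend over $W_J$ as follows. Cut $\partial W_J$ along the meridian to get an annulus $\mathcal A$ with boundary circles $\mu$ and $\mu'$. Form the disk $D=\mathcal A\cup(v'*\mu')$ and the ball $v*D$. Glue $v*\mu$ to $v'*\mu'$ in the obvious way. The result is a triangulation of $W_J$ in which $vv'$ becomes an interior edge loop $e_J$ homotopic to the core. In the resulting triangulation $\T$ of $M$, the $e_J$ are the only edge loops.

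\smallskip
\emph{There is no commutative solution.}
Otherwise there is a solution in a field. Its holonomy $\rho$ is non-trivial on every $\gamma_J$, by Proposition \ref{field}. Put $s_i=1$ if $\rho(\xi_i)\neq1$, and $s_i=0$ otherwise. The triples give (K1). For a pair $\{i,j\}$, one of $\rho(\eta_i),\rho(\eta_j)$ is non-trivial, so \eqref{either} gives (K2). This is impossible.

\smallskip
\emph{There is a solution in $M_3(\RR)$.}
For a tetrahedron $\sigma$, put $I(\sigma)=J$ if $\sigma\subset W_J$, and $I(\sigma)=\{i:\sigma\cap Y_i\ne\emptyset\}$ if $\sigma\subset M'$. For an edge $e$, let $I(e)$ be the union of the sets $I(\sigma)$ over the tetrahedra around $e$. By the choice of $\T$, we have $I(e)\subset J$ if $e\subset W_J$, and $|I(e)|\le1$ for all other edges. So the lines indexed by $I(e)$ are mutually orthogonal.

Let $P_i\in M_3(\RR)$ be the orthogonal projection onto $\ell_i$. If $I$ indexes mutually orthogonal lines and $r\in\{0,1\}^I$, put
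\[P_r=\prod_{r_i=1}P_i\prod_{r_i=0}(1-P_i).\]
For fixed $I$, these are mutually orthogonal idempotents with sum $1$. Call $r$ \emph{allowed} if $P_r\neq0$. Restrictions of allowed vectors are allowed. An allowed vector has exactly one entry $1$ on a triple, and at most one entry $1$ on a pair.

For $s\in\{0,1\}^n$, form a flat $P^1(\RR)$-bundle over $M$ by gluing the product bundle over $M_0$ to fixed bundles over the $Y_i$ with holonomy $\rho^{s_i}$. Identify the fiber over each vertex with $P^1(\RR)$, in a way that depends only on $s_i$ for a vertex in $Y_i$, and is independent of $s$ for the other vertices. Parallel transport along the edges of $\sigma$ then depends only on $s|_{I(\sigma)}$. If $s|_J$ is allowed, the transport around $e_J$ is conjugate to $\rho^1(\xi)$, $\rho^0(\eta)$ or $\rho^0(\eta)^2$, so it is not the identity.

Choose a point $p_v\in P^1(\RR)$ for each vertex $v$, so that transport along an edge $vv'$ never carries $p_v$ to $p_{v'}$. We require this for all $s$ if the edge is not a loop, and for all $s$ with $s|_J$ allowed if the edge is $e_J$. The points can be chosen one at a time, each avoiding finitely many values.

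Let $r\in\{0,1\}^{I(\sigma)}$ be allowed. The points at the vertices of $\sigma$, transported within $\sigma$ to one fiber, are distinct. Their cross ratios give numbers $x_r(q)$ for the quads of $\sigma$, satisfying Definition \ref{equation}(1). Define
\[x(q)=\sum_{r\text{ allowed}}x_r(q)P_r\in M_3(\RR).\]
These matrices also satisfy (1).

Around an edge $e$, all the matrices $x(q)$ lie in the commutative algebra spanned by the $P_r$ with $r\in\{0,1\}^{I(e)}$ allowed. On the image of such a $P_r$ they act as scalars. These scalars are the cross ratios around $e$ for a single flat bundle, so their product telescopes to $1$, as in \S2.2. Hence both edge equations hold. This proves Theorem \ref{sharp}(2).

\subsection{An essential triangulation with no solution}
We prove Theorem \ref{sharp}(3). The quaternion group $Q_8$ acts freely, by left multiplication, on the boundary of the convex hull of $\pm1,\pm i,\pm j,\pm k$. The quotient is the well-known one-vertex triangulation of $S^3/Q_8$ with two tetrahedra, and its edges are essential. The tetrahedra $\{1,i,j,k\}$ and $\{-1,i,j,k\}$ lie in different orbits, because the action preserves the parity of the number of minus signs. Perform a $2\to3$ move across their common face. The new edge represents $-1\in Q_8$, so all edges remain essential.

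All three tetrahedra surround the new edge. For a solution in any ring, the equations $x_1x_2x_3=1=x_3x_2x_1$ at this edge give $x_1x_2=x_3^{-1}=x_2x_1$. So the solution lies in a commutative subring, and there is a solution in a field $K$. Its holonomy is non-trivial on $-1$, and hence embeds $Q_8$ in $PGL(2,K)$. But an element of order four is conjugate over $\overline K$ to $z\mapsto\sqrt{-1}\,z$. Every M\"obius map that conjugates this to its inverse has the form $z\mapsto c/z$, and so has order two. Thus $Q_8$ does not embed in $PGL(2,K)$. This contradiction proves Theorem \ref{sharp}(3).

\begin{thebibliography}{99}

\bibitem{Ca} R. P. Carpentier, \emph{Extending triangulations of the 2-sphere to the 3-disk preserving a 4-coloring}, arXiv:1101.5537.

\bibitem{FGT} S. Friedl, M. Gill and S. Tillmann, \emph{Linear representations of 3-manifold groups over rings}, Proc. Amer. Math. Soc. 146 (2018), 4951--4966.

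\bibitem{GSZ} S. Ghosh, S. Sivek and R. Zentner, \emph{Rational homology 3-spheres and $SL(2,\CC)$ representations}, arXiv:2310.17965.

\bibitem{HRST} C. D. Hodgson, J. H. Rubinstein, H. Segerman and S. Tillmann, \emph{Triangulations of 3-manifolds with essential edges}, arXiv:1412.0401.

\bibitem{KSS} T. Kalelkar, S. Schleimer and H. Segerman, \emph{Connecting essential triangulations I: via 2-3 and 0-2 moves}, arXiv:2405.03539.

\bibitem{KS} S. Kochen and E. P. Specker, \emph{The problem of hidden variables in quantum mechanics}, J. Math. Mech. 17 (1967), 59--87.

\bibitem{Luo} F. Luo, \emph{Solving Thurston's equation in a commutative ring}, J. Topol. 9 (2016), 143--160. Statements and numbering refer to the January 2012 version, arXiv:1201.2228.

\bibitem{LTY} F. Luo, S. Tillmann and T. Yang, \emph{Thurston's spinning construction and solutions to the hyperbolic gluing equations for closed hyperbolic 3-manifolds}, Proc. Amer. Math. Soc. 141 (2013), 335--350.

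\bibitem{Mo} X. Morvan, \emph{A non-commutative generalisation of Thurston's gluing equations}, arXiv:1605.06815.

\bibitem{RT} J. H. Rubinstein and S. Tillmann, \emph{Even triangulations of $n$-dimensional pseudo-manifolds}, arXiv:1406.1002.

\bibitem{ST} H. Segerman and S. Tillmann, \emph{Pseudo-developing maps for ideal triangulations I: essential edges and generalised hyperbolic gluing equations}, arXiv:1107.1030.

\bibitem{Th} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1980.

\bibitem{Ya} T. Yang, \emph{On the hyperbolic gluing equations and representations of fundamental groups of closed 3-manifolds}, arXiv:1004.3338.

\bibitem{Ze} R. Zentner, \emph{Integer homology 3-spheres admit irreducible representations in $SL(2,\CC)$}, Duke Math. J. 167 (2018), 1643--1712.

\end{thebibliography}

\end{document}
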